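# Long Cycles and Paths in Connected Multipartite Graphs with Prescribed Class Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum size of a 2-connected graph without long cycles, and of a connected graph without long paths, is known for general graphs and for bipartite graphs with prescribed class sizes. We solve both problems for $r$-partite graphs with $r\ge3$, whenever the forbidden length $k$ exceeds an absolute constant and every class has at least $k/2$ vertices. We also find all extremal graphs. The main tool is an approximate Tutte–Berge type inequality for the circumference.

As applications, we determine the Turán number of a long path $P_k$ in complete $r$-partite graphs with large classes and $3\le r\le k/2-1$, and we prove a maximum-degree version of the Erdős–Gallai theorem.

## 1 Introduction

Given a host graph $K$ and a forbidden graph $F$, the Turán problem asks for the largest size $\mathrm{ex}(K,F)$ of an $F$-free subgraph of $K$. For complete hosts, Erdős and Gallai [9] proved that an $n$-vertex graph without the $k$-vertex path $P_k$ has at most $(k-2)n/2$ edges, and gave a similar bound for long cycles. Their extremal graphs have low connectivity. Kopylov [19] found the exact maximum for connected graphs without long paths and for 2-connected graphs without long cycles; see also [3]. Stability versions followed in [13, 14, 20].

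For complete bipartite hosts, paths were treated by Gyárfás, Rousseau and Schelp [15] and long cycles by Jackson [18]. Caro, Patkós and Tuza [6] asked for the connected version for paths. Bonamy, Leclere and Picavet [5] and He, Salia and Zhu [16] answered this independently, and [16] also settles the 2-connected problem for cycles.

For complete $r$-partite hosts with $r\ge3$, there are exact results for cliques [4], disjoint cliques [8] and short cycles [11]. For long cycles, the exact edge bounds that we know of concern spanning or almost spanning cycles. Adamus [1] and Ferrero and Lesniak [12] treated Hamilton cycles. Araujo-Pardo et al. [2] took up the problem of long cycles in balanced tripartite graphs and treated cycles missing at most one vertex.

We prove the $r$-partite counterparts of the theorems in [5, 16], in the same range of class sizes, for all large $k$. In a balanced tripartite host the extremal graphs have only about $kn/3$ edges. The stability theorems cited above apply near Kopylov's bound, which is about $kn/2$, so a different argument is needed. We use an inequality that remains informative down to about $kn/4$ edges. Another approximate description of graphs without long cycles is the hyperstability theorem of Christoph, Müyesser and Wigderson [7], which we do not use.

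## 2 Main Results and Structure of the Paper

Let $K$ be the complete $r$-partite graph with classes $V_1,\dots,V_r$ of sizes $n_1\ge\dots\ge n_r$, and let $n=\sum n_i$. Classes of equal size may be relabelled freely.

For $p\in\{0,1,2\}$, let $A$ consist of $t-p$ vertices of $V_r$ and $p$ vertices of $V_{r-1}$. Let $G_p(t)$ be the spanning subgraph of $K$ formed by all edges meeting $A$. A graph $G_p^+(t)$ is obtained from it by choosing a vertex $w\notin V_r\cup A$ and joining $w$ to all of $V_r\setminus A$.

The following theorems hold with an absolute constant $k_0$, independent of $r$ and of the class sizes.

**Theorem 1.** *Let $k\ge k_0$, $r\ge3$, $n_r\ge k/2$ and $t=\lfloor (k-1)/2\rfloor$. If $G$ is a 2-connected spanning subgraph of $K$ with no cycle of length at least $k$, then*
$$e(G)\le\begin{cases}(t-2)(n-n_r-2)+2(n-n_{r-1}),&k\text{ odd},\\ (t-1)(n-n_r-2)+n-n_{r-1}+n_r,&k\text{ even}.\end{cases}$$
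*The extremal graphs are $G_2(t)$ for odd $k$ and the graphs $G_1^+(t)$ for even $k$.*

The condition on $n_r$ says exactly that $n_r>t$. It is best possible: when $n_r=t$, the edges meeting $V_r$ already exceed the bound.

**Theorem 2.** *Let $k\ge k_0$, $r\ge3$, $n_r\ge k/2$ and $t=\lfloor k/2\rfloor-1$. If $G$ is a connected $P_k$-free spanning subgraph of $K$, then*
$$e(G)\le\begin{cases}(t-1)(n-n_r-1)+n-n_{r-1},&k\text{ even},\\ t(n-n_r-1)+n_r,&k\text{ odd}.\end{cases}$$
*The extremal graphs are $G_1(t)$ for even $k$ and the graphs $G_0^+(t)$ for odd $k$.*

For $r=2$, the graphs $G_1^+$, $G_1$ and $G_0^+$ are among the extremal graphs of [16]. We do not compute $k_0$, and the cases $k<k_0$ remain open.

Subsection 2.1 outlines the argument and Subsection 2.2 collects tools. Subsection 3.1 proves two lemmas about arbitrary 2-connected graphs, from which Subsection 3.2 derives both theorems. Section 4 contains the applications.

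### 2.1 Overview of the Proof Strategy

Adding a universal vertex turns the path problem into a cycle problem. From a longest cycle we extract a set $S$ that plays the role of a Tutte–Berge barrier. Since $r\ge3$, Turán's theorem then shows that an extremal graph has $k/2-o(k)$ vertices of degree well above $n/2$.

These vertices can be linked in almost any order through common neighbours, so edges that avoid them can be used to lengthen a cycle. This leaves three cases, which we count exactly.

### 2.2 Notions and Tools

Graphs are finite and simple, and the length of a path is its number of edges. We write $e(X)$ for the number of edges inside $X$, and $d_X(v)$ for the number of neighbours of $v$ in $X$. An *$X$-path* has length at least two, both ends in $X$, and no inner vertex in $X$. A *linear forest* is a possibly empty union of vertex-disjoint nontrivial paths. All constants in $O(\cdot)$ are absolute.

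**Theorem 3** (Fan [10]). *Any two vertices $x,y$ of a 2-connected graph are joined by a path whose length is at least the average degree of the vertices other than $x$ and $y$.*

**Lemma 4.** *Let $H$ be 2-connected and let $X\subseteq V(H)$ with $|X|\ge2$.*

1. *If $\ell\ge2$ and all $X$-paths have length at most $\ell$, then $e(U)\le\ell|U|/2$ for every $U\subseteq V(H)\setminus X$.*
2. *Let $Q$ be a component of $H-X$ in which $q$ vertices have a neighbour in $X$. Every $x\in X$ with a neighbour in $Q$ is an end of an $X$-path of length at least $(2e(Q)+q)/|Q|$.*

*Proof.* (1) Let $J$ be a 2-connected block of $H[U]$. Two disjoint paths lead from $J$ to $X$, starting at $x$ and $y$, say. Every $x$–$y$ path in $J$ has length at most $\ell-2$, so Theorem 3 gives
$$2e(J)\le(\ell-2)(|J|-2)+2(|J|-1)\le\ell(|J|-1).$$
The last bound also holds for a block that is a single edge. Now sum over the blocks.

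(2) Identify $X\setminus\{x\}$ to one vertex $y$ and add the edge $xy$. The resulting graph on $Q\cup\{x,y\}$ is 2-connected, and Theorem 3 applies. ∎

Put $D=n-n_r$. For $S\subseteq V(K)$, let $\phi(S)$ be the number of edges of $K$ meeting $S$. Define
$$g(a,p)=aD-p(n_{r-1}-n_r)-p(a-p).$$

**Lemma 5.** *Let $|S|=a\ge5$ and $p\in\{0,1,2\}$. If $|S\setminus V_i|\ge p$ for every $i$, then $\phi(S)\le g(a,p)$. Equality holds exactly when, after relabelling, $S$ has $a-p$ vertices in $V_r$ and $p$ in $V_{r-1}$.*

*Proof.* With $a_i=|S\cap V_i|$ we have
$$\phi(S)=aD-\sum_i a_i(n_i-n_r)-\sum_{i<j}a_ia_j.\tag{1}$$
The first sum is at least $p(n_{r-1}-n_r)$. Let $x=\max a_i\le a-p$. The second sum is at least $x(a-x)$, and equals $\binom a2$ if $x=1$. It is therefore at least $p(a-p)$, with equality only for the distribution $(a-p,p)$. Equality in the first sum then determines the class sizes. ∎

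## 3 Proofs of the Main Results

### 3.1 Two-Connected Graphs Without Long Cycles

**Lemma 6.** *Let $H$ be a 2-connected graph with $N$ vertices and circumference $c$. There are disjoint sets $S,Z\subseteq V(H)$ with $2|S|+|Z|=c$ and*
$$e(H-S)\le e(Z)+\tfrac14|Z|(N-|Z|)+O(c^{2/3}N).$$

*Proof.* Orient a longest cycle $C$ and write $z^+$ for the successor of $z$. Let $R=V(H)\setminus V(C)$ and $\rho=|R|$. If $\rho=0$, take $S=\emptyset$ and $Z=V(H)$. So assume $\rho>0$. No vertex of $R$ has two consecutive neighbours on $C$.

Let $h=\lceil c^{1/3}\rceil$. Call a vertex of $R$ *heavy* if it has at least $2c/h$ neighbours on $C$, and *light* otherwise.

**Claim.** *Every path in $H[R]$ contains fewer than $h^2$ heavy vertices.*

A heavy vertex has more than $c/h$ neighbours $z$ on $C$ such that its next neighbour comes at most $h$ steps after $z$. If the claim fails, choose $h$ heavy vertices at pairwise distance at least $h$ along the path. Two of them, $u$ and $u'$, share such a neighbour $z$. Let $z'$ be the next neighbour of $u'$. Replacing the arc from $z$ to $z'$ by $zu\cdots u'z'$ lengthens $C$. This proves the claim.

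The edges of $H[R]$ with a heavy end thus form a $P_{2h^2}$-free graph. By the Erdős–Gallai theorem there are at most $h^2N$ of them. The light vertices send at most $2cN/h$ edges to $C$.

*Edges inside $R$.* Let $P$ be a longest $V(C)$-path, with length $\ell$ and ends $x,y$. Both $x$–$y$ arcs of $C$ have length at least $\ell$. Let $x_i,y_i$ be the $i$-th successors of $x,y$, and put
$$I=\{x_i,y_i:1\le i\le\ell-1\}.$$
If $w\in R\setminus V(P)$ is adjacent to $x_i$ and $y_j$, then $P$, the path $x_iwy_j$ and two arcs of $C$ form a cycle of length $c-i-j+\ell+2$. Hence $i+j\ge\ell+2$. Taking $i$ and $j$ minimal gives
$$d_I(w)\le\lceil(\ell-i)/2\rceil+\lceil(\ell-j)/2\rceil\le\ell/2.$$
The bound $\ell/2$ also holds if $w$ has neighbours in at most one of the two arcs of $I$.

Fewer than $h^2$ heavy vertices lie on $P$. By Lemma 4(1), the set $L$ of light vertices spans at most $\ell|L|/2$ edges. Altogether,
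$$e(R)+e(R,I)\le\frac{\ell\rho}2+O(c^{2/3}N)=\frac{|I|\rho}4+O(c^{2/3}N).\tag{2}$$

*Other edges between $R$ and $C$.* Put
$$S=\{z\in V(C)\setminus I:d_R(z)>\rho/2\},\qquad s=|S|,\qquad f(z)=\min\{d_R(z),\rho/2\}.$$
For each ordered pair $u,v\in R$, at most one $z\in V(C)$ has $uz,vz^+\in E(H)$. Indeed, there is none if $u=v$, and otherwise two such vertices give a cycle of length $c+2$. Hence $\sum_z f(z)f(z^+)\le\rho^2$. Also, $(\rho/2-f(z))(\rho/2-f(z^+))\ge0$ gives
$$f(z)+f(z^+)\le\frac\rho2+\frac2\rho f(z)f(z^+).$$
Summing over the edges of the two paths that form $C-I$, we obtain
$$\sum_{z\in V(C)\setminus I}f(z)\le\frac{(c-|I|)\rho}4+2\rho.$$
The vertices of $S$ contribute $s\rho/2$ to this sum. With (2), the number of edges of $H-S$ that meet $R$ is at most
$$\frac{(c-2s)\rho}4+O(c^{2/3}N).\tag{3}$$

*Edges inside $V(C)$.* If $s\le1$, any set $Z$ of $c-2s$ vertices of $C-S$ now works. Let $s\ge2$. We use a standard segment argument, as in [17].

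Any two vertices of $S$ have a common neighbour in $R$. Thus $C-S$ consists of $s$ nonempty segments $C_1,\dots,C_s$, whose lengths $\ell_i$ sum to $c-2s$. Let $p_i$ and $q_i$ be the first and last vertices of $C_i$.

Let $i\ne j$. Neither $p_ip_j$ nor $q_iq_j$ is an edge, since either would let us add a common neighbour of two vertices of $S$ to the cycle. For an edge $zz^+$ of $C_j$, the pairs $q_iz$ and $p_iz^+$ are not both edges. Otherwise we could insert $C_i$ between $z$ and $z^+$ and fill its old place with a vertex of $R$. Therefore
$$d_{C_j}(p_i)+d_{C_j}(q_i)\le\ell_j.$$
For $i=j$ the left side is at most $2\ell_j$. Summing over $i$ and $j$, we find that one of the sets $\{p_1,\dots,p_s\}$ and $\{q_1,\dots,q_s\}$, say $Y$, meets at most $(s+1)(c-2s)/2$ edges of $H[V(C)\setminus S]$.

Take $Z=V(C)\setminus(S\cup Y)$. Since $|Z|=c-2s$ and $N-|Z|=2s+\rho$, adding (3) finishes the proof. ∎

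The next lemma turns many vertices of large degree into exact information.

**Lemma 7.** *Let $c$ be sufficiently large and put $M=c^{0.8}$. Let $H$ be a 2-connected graph on $N$ vertices with no cycle longer than $c$. Suppose that $|A_0|\ge c/2-c^{0.7}$ and that every vertex of $A_0$ has at least $0.6N$ neighbours outside $A_0$. Then there is a partition $V(H)=A\cup B\cup T$ with $A_0\subseteq A$, $|B|>N/2$ and $\sigma:=c-2|A|\ge0$, for which the following hold.*

**(a)** *Every vertex outside $A$ has fewer than $M$ neighbours in $B$. Every vertex of $B$ has a neighbour in $A$, and every vertex of $T$ has fewer than $2M$ neighbours in $A$. Some vertex of $A_0$ has at most $N/100$ neighbours in $T$.*

**(b)** *Call a linear forest* admissible *if all its ends lie in $A\cup B$, it has at most $M/2$ vertices in $A\cup B$, and it has no edge inside $A$. Every admissible forest $F$ satisfies $e(F-A)\le\sigma$.*

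**(c)** $e(H-A)\le(\sigma/2+1)(|T|+5M)$.

**(d)** *If $\sigma\le1$, then $e(H-A)\le\sigma\max\{|T|,1\}$.*

*Proof.* Let $B_0$ be the set of vertices outside $A_0$ with at least $M$ neighbours in $A_0$. Let $A_1$ be the set of vertices outside $A_0$ with at least $M$ neighbours in $B_0$. If $|A_1|>c^{0.7}$, keep only $\lfloor c^{0.7}\rfloor+1$ of its vertices. Put $A=A_0\cup A_1$ and $B=B_0\setminus A_1$, and let $T$ be the set of remaining vertices.

Call a vertex of $A_0$ *good* if it has at most $N/100$ neighbours in $T$. Since $e(A_0,T)\le MN$, all but $100M$ vertices of $A_0$ are good. A good vertex shows that $|B|>N/2$. Any two vertices of $A_0$ have at least $|A_0|+N/5$ common neighbours outside $A_0$. If one of the two is good, at least $|A_0|+N/6$ of these lie in $B$.

*Proof of (b).* Add the missing vertices of $A_1$ to $F$. Raise the degree of every vertex of $A_1$ to two by joining it to new vertices of $B$. Then extend every path that ends in $B$ to a new vertex of $A_0$. At each step fewer than $M$ neighbours are unavailable, because $M/2+3|A_1|<M$.

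Now all paths end in $A_0$, and the forest has $O(M)$ vertices in $A\cup B$. Add the other vertices of $A_0$ as trivial paths. All but $O(M)$ of the paths are single good vertices, and $M=o(|A_0|)$. So we can order the paths cyclically so that among any two consecutive paths one is a single good vertex. Link consecutive paths through unused common neighbours in $B$. This is possible because at most $|A_0|$ links are needed.

The resulting cycle contains $A$ and $F$ and has no edge inside $A$. Its length is $2|A|+e(F-A)$, which proves (b).

Taking $F$ empty gives $\sigma\ge0$, so $|A_1|\le c^{0.7}$. Hence no vertex was discarded from $A_1$, and (a) follows. Note also that $\sigma\le2c^{0.7}=o(M)$.

*Proof of (c).* Take a maximal family of disjoint paths in $H-A$ that have length one or two and both ends in $B$. It has at most $\sigma$ edges, since otherwise a minimal subfamily with more than $\sigma$ edges contradicts (b). So its vertex set $W$ has size at most $2\sigma$. The set $B'=B\setminus W$ is independent, and each vertex of $T\setminus W$ has at most one neighbour in $B'$.

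Put $X=A\cup B'$. Every $X$-path is admissible. It therefore has length at most $\sigma+2$, and at most $\sigma+1$ if it has an end in $B'$. Let $Q$ be a component of $H-X$ in which $q$ vertices have a neighbour in $B'$. Lemma 4 gives $2e(Q)\le(\sigma+2)|Q|$ if $q=0$, and $2e(Q)+q\le(\sigma+1)|Q|$ otherwise. In both cases $e(Q)+q\le(\sigma/2+1)|Q|$. Summing over $Q$ gives
$$e(H-A)\le(\sigma/2+1)(|T|+2\sigma)+2\sigma M,$$
which implies (c).

*Proof of (d).* By Menger's theorem, each edge $f$ of $H-A$ lies on a path $P_f$ with both ends in $A\cup B$ and all inner vertices in $T$. This path is admissible, which settles the case $\sigma=0$.

Let $\sigma=1$. Suppose first that $B$ spans an edge $uv$ and that $H-A$ has another edge $f$. Then $P_f$ contradicts (b) if its ends are $u$ and $v$, and $P_f+uv$ does so otherwise. So in this case $e(H-A)=1$.

Now let $B$ be independent. By (b), each component of $H-A$ contains at most one vertex of $B$. Moreover, $H-A$ has no cycle: two disjoint paths from a cycle to $A\cup B$, joined by its longer arc, would contradict (b). Hence $e(H-A)\le|T|$. ∎

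We keep the notation $P_f$ below.

### 3.2 Multipartite Graphs Without Long Cycles or Paths

*Proof of Theorems 1 and 2.* Put $\kappa=2$ and $\varepsilon=k-1-2t$ for Theorem 1. Put $\kappa=1$ and $\varepsilon=k-2-2t$ for Theorem 2. Then $\varepsilon\in\{0,1\}$, and the claimed maximum is
$$e(G_\kappa(t))=g(t,\kappa)\ \text{ if }\varepsilon=0,\qquad e(G^+_{\kappa-1}(t))=g(t-1,\kappa-1)+n-t\ \text{ if }\varepsilon=1.$$

These graphs are $\kappa$-connected, and a path or cycle in them has at most $2t$ edges meeting the defining set $A$. In $G_1^+$, a cycle with two edges avoiding $A$ has length four. In $G_0^+$, a path with two edges avoiding $A$ has length two. So the constructions contain no forbidden subgraph.

Let $G$ be extremal, and put $m=n_r-t+1\ge2$. Since $r\ge3$, we have $n_{r-1}\le D/2$. The constructions therefore give
$$e(G)\ge\begin{cases}(t-1)D+2m+2,&\varepsilon=0,\\ (t-\tfrac12)D+2m,&\varepsilon=1.\end{cases}\tag{4}$$

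If $\kappa=2$, let $H=G$ and $c=k-1$. If $\kappa=1$, obtain $H$ by adding a vertex $o$ adjacent to all of $G$, and let $c=k$. In both cases $H$ is 2-connected and has no cycle longer than $c$.

Apply Lemma 6 to $H$, and remove $o$ from $S$ if it lies there. Then $|Z|\le c-2|S|$. By Turán's theorem,
$$e(G-S)\le\frac{|Z|}2\Big(\big(1-\tfrac1r\big)|Z|+\frac{n-|Z|}2\Big)+O(k^{2/3}n).$$
The expression in the large parentheses equals $(1-\frac1r)n-(\frac12-\frac1r)(n-|Z|)$. It is at most $D-n/18$, because $r\ge3$ and $|Z|\le k\le2n/3$.

For $z\in S$, let $d'(z)\le D$ be its number of neighbours in $G-S$. Exactly $\frac12\sum_{z\in S}(d_G(z)+d'(z))$ edges of $G$ meet $S$. Hence
$$e(G)\le\frac{cD}2-\frac{(c-2|S|)n}{36}-\frac12\sum_{z\in S}(D-d'(z))+O(k^{2/3}n).$$
By (4), $e(G)\ge cD/2-O(n)$. It follows that
$$A_0=\{z\in S:d'(z)\ge D-n/100\}$$
has size $c/2-O(k^{2/3})$. Since $D\ge2n/3$, Lemma 7 applies and gives $A,B,T$ and $\sigma$.

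By Lemma 7(a), $o\in A$ when $\kappa=1$. Put $A'=A\setminus\{o\}$ and $a=|A'|$, so that $\sigma=2(t-a)+\varepsilon$. The last assertion of Lemma 7(a) gives
$$|T|+5M\le n_r-|A_0|+n/50+2+5M\le m+n/30.$$
By Lemma 7(c), $e(G)\le aD+(\sigma/2+1)(m+n/30)$. Comparing this with (4) yields
$$(\sigma-2)(D-m)\le(\sigma+2)n/30.$$
As $D-m\ge n/3$, we conclude that $\sigma\le2$.

Choose $j$ maximizing $a_j=|A'\cap V_j|$. Put $\mu=n_j-a_j\ge1$ and $\tau=|T\setminus V_j|$, so that $|T|\le\mu+\tau$. A vertex outside $V_j$ has at least $a/2$ neighbours in $A'$ in the host $K$. By Lemma 7(a),
$$e(G)\le\phi(A')-\tau(a/2-2M)+e(H-A).\tag{5}$$

**Case 1.** *$\sigma=0$, or $\sigma=2$ and one vertex meets all edges of $H-A$.*

Here $\varepsilon=0$, and $G$ has a vertex cover of size $t$; for $\sigma=0$ this is Lemma 7(d). Every class has a vertex outside the cover, and that vertex has degree at least $\kappa$. So at least $\kappa$ vertices of the cover lie outside each class. Lemma 5 gives $e(G)\le g(t,\kappa)$, with equality only for $G_\kappa(t)$.

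**Case 2.** *$\sigma=1$.*

Here $\varepsilon=1$ and $a=t$. If $\kappa=2$, then $A\not\subseteq V_j$. Otherwise a vertex $u\in V_j\setminus A$ has no neighbour in $A$ and so lies in $T$. For an edge $f$ at $u$, the path $P_f$ then has two edges avoiding $A$, contrary to Lemma 7(b).

Fix $v\in A'\cap V_j$. The set $A'-v$ satisfies the hypothesis of Lemma 5 with $p=\kappa-1$. By Lemma 7(d), $e(H-A)\le\mu+\tau$. Thus (5) gives
$$e(G)\le\phi(A')+\mu=\phi(A'-v)+n-t\le g(t-1,\kappa-1)+n-t.$$

Since $G$ is extremal, equality holds throughout. So $\tau=0$, $e(H-A)=\mu$, and the edges of $G$ meeting $A'$ form $G_{\kappa-1}(t)$ with $j=r$.

In $H$, all $\mu$ vertices of $V_r\setminus A$ have the same unique neighbour $z$ in $A$. Each has another neighbour, which lies in $B$ because $\tau=0$. This accounts for all edges of $H-A$. If two of these vertices $u,u'$ had different neighbours $w,w'\in B$, the path $wuzu'w'$ would contradict Lemma 7(b). Hence $G$ is a graph $G^+_{\kappa-1}(t)$.

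**Case 3.** *$\sigma=2$ and no vertex meets all edges of $H-A$.*

Here $\varepsilon=0$, $a=t-1$ and $e(H-A)\le2|T|+10M$. We derive a contradiction.

Suppose that $a_j\le a/2$. Then every vertex of $T$ misses at least two of its host edges to $A'$, and $A'$ spans at least $a^2/4$ host edges. By (1), $e(G)\le aD-a^2/4+10M$, contrary to (4).

So $a_j>a/2$. Since $\mu-m=(n_j-n_r)+(a-a_j)\ge0$, identity (1) gives $\phi(A')\le aD-a_j(\mu-m)$. Therefore
$$\phi(A')+2\mu\le(t-1)D+2m.\tag{6}$$
Now (4), (5) and (6) imply $\tau(a/2-2M-2)\le10M$, so $\tau=0$. Thus $T\subseteq V_j$ is independent, and every path $P_f$ has at most two edges.

Suppose that some $u\notin A$ has three neighbours in $B$, and take an edge $f$ of $H-A-u$. If $u\notin P_f$, add to $P_f$ two edges from $u$ to $B$, at least one of which ends outside $P_f$. If $u\in P_f$, then $u$ is an end of $P_f$, and $P_f$ has two edges avoiding $A$; extend it from $u$ to a new vertex of $B$. Either way we obtain an admissible forest with at least three edges avoiding $A$, contrary to Lemma 7(b).

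So every vertex outside $A$ has at most two neighbours in $B$. As $H[B]$ contains no linear forest with three edges, $e(B)\le3$. If a vertex of $T$ has two neighbours $w,w'\in B$, then Lemma 7(b) allows no edge in $B$ other than $ww'$. Since $|T|\le\mu$ and $\mu\ge2$,
$$e(H-A)\le\max\{2|T|+1,\ |T|+3\}\le2\mu+1.$$
With (6), this gives $e(G)\le(t-1)D+2m+1$, contrary to (4). ∎

## 4 Applications of the Main Lemmas

We first drop the connectivity requirement. The formula below, read with $r=2$, is the value $t(n-2t)$ found by Gyárfás, Rousseau and Schelp [15] for large classes. Let $h_j$ denote the size of the balanced complete $j$-partite graph on $t$ vertices.

**Theorem 8.** *Let $k=2t+2+\varepsilon$ be sufficiently large, where $\varepsilon\in\{0,1\}$. If $3\le r\le t$ and $n_r\ge k^5$, then*
$$\mathrm{ex}(K,P_k)=t(n-2t)+h_{\lfloor r/2\rfloor}+h_{\lceil r/2\rceil}+\varepsilon\min\{2,r-2\}.$$

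*Proof.* Split the classes into groups of $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$ classes, with unions $U_1$ and $U_2$. Choose $t$-sets $X_i\subseteq U_i$ spread evenly over the classes, and keep all host edges inside each $X_i$. Join $X_1$ to $U_2\setminus X_2$ and $X_2$ to $U_1\setminus X_1$. If $\varepsilon=1$, add one edge inside $U_i\setminus X_i$ for each group with at least two classes. This gives the lower bound.

Let $G$ be extremal, and define the *loss* of a component $Q$ as $\lambda(Q)=t|Q|-e(Q)$. The losses sum to at most $2t^2$, and each is positive. For $|Q|<k$, positivity follows from Turán's theorem and $r\le t$. For $|Q|\ge k$, it follows from Kopylov's bound [19],
$$e(Q)\le\max\Big\{\tbinom{k-2}2+|Q|-k+2,\ \ t|Q|-\tbinom{t+1}2+\varepsilon\Big\}.$$
So there are at most $2t^2$ components, and each class has at least $k^3$ vertices in one of them.

Call $Q$ *large* if $|Q|\ge k^3$. Add a universal vertex $o$ to a large component to obtain a graph $H$ on $N$ vertices, and let $c=k$. Lemma 6 gives
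$$\frac{cN}2-O(N)\le e(H)\le\frac{cN}2-\frac{(c-2|S|)N}4-\sum_{z\in S}(N-d_H(z))+O(k^{2/3}N).$$
Thus $c/2-O(k^{2/3})$ vertices of $S$ have at least $0.99N$ neighbours outside $S$. Lemma 7 applies, with $o\in A$ and $|T|\le N/50$. Since $\lambda(Q)\le2t^2$, part (c) forces $\sigma=\varepsilon$. Hence $A'=A-o$ has $t$ vertices.

Let $x$ count the nonadjacent pairs between $A'$ and $Q-A'$, and let $I_Q$ be the set of classes meeting $A'$. Parts (a) and (d) give $x\ge2|T|$ and $e(Q-A')\le\max\{x/2,\varepsilon\}$. Therefore
$$\lambda(Q)=t^2-e(A')+x-e(Q-A')\ge t^2-h_{|I_Q|}+x/2-\varepsilon.\tag{7}$$
If $|I_Q|\ge r-1$, any edge of $Q-A'$ forces $x\ge1$, and so
$$\lambda(Q)\ge t^2-h_{|I_Q|}.\tag{8}$$

By (7), $x\le4t^2$, so a class in $I_Q$ has fewer than $k^3$ vertices in $Q$. Hence no class belongs to every $I_Q$, and there are at least two large components.

Three large components would have total loss at least $2t^2-3$ if $r=3$, and at least $3\binom{t+1}2-3$ if $r\ge4$. The construction has loss at most $2t^2-h_2$ and $2t^2-2h_2$ respectively, which is smaller. So there are exactly two large components, and their sets $I_Q$ are disjoint.

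The function $h_j=\binom t2-\sum_{i\ge1}\max\{0,t-ij\}$ is nondecreasing and concave in $j$. For $r\ge4$, the upper bound now follows from (7). For $r=3$, the two sets $I_Q$ have sizes $(1,1)$ or $(1,2)$, and it follows from (7) and (8). ∎

Finally, the Erdős–Gallai theorem bounds the size of an $n$-vertex graph of circumference $c$ by $c(n-1)/2$. For 2-connected graphs, the maximum degree can asymptotically replace $n-1$ down to $(n+c)/2$.

**Corollary 9.** *A 2-connected graph with $n$ vertices, circumference $c$ and maximum degree $\Delta$ has at most*
$$\frac c2\max\Big\{\Delta,\frac{n+c}2\Big\}+O(c^{2/3}n)$$
*edges.*

*Proof.* By Lemma 6, the number of edges is at most $|S|\Delta+\frac{|Z|}2\cdot\frac{n+|Z|}2+O(c^{2/3}n)$, where $|S|+|Z|/2=c/2$. ∎

The coefficient $1/2$ of $n$ inside the maximum cannot be lowered. Take $s$ disjoint copies of $K_s$ and two new vertices $x,y$. In each copy, join one vertex to $x$ and another to $y$. This graph is 2-connected and has $n=s^2+2$, $c=2s+2$ and $\Delta=s$, yet it has $(1+o(1))cn/4$ edges.
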